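\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\text{\textsc{Opt}}}
\newcommand{\ALG}{\text{\textsc{Alg}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}

\title{Fair Scheduling with Fair Coins:\\ Asymptotically Optimal Randomized EF1 Interval Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interval scheduling on $m$ identical machines when the schedule must be envy-free up to one item (EF1) and is compared with the best schedule that ignores fairness. For unweighted intervals that arrive online and may be revoked, Borst, Shahkarami, and Vaish proved that the optimal deterministic ratio is $2-\frac1m$, and they asked whether randomization helps.

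We give a randomized algorithm with ratio $\frac32+O(1/\sqrt m)$ against an oblivious adversary. The constant $\frac32$ is optimal, and it equals the offline price of fairness in the limit. For every outcome of its coins, the algorithm is EF1 at all times and retains the guarantee $2-\frac1m$. A variant has ratio $\frac{15}{8}-\frac{3}{4m}$ for every $m\ge2$. Together with a lower bound for two machines, this shows that randomization helps if and only if $m\ge3$.

In the offline setting with arbitrary weights, we show that the price of fairness is exactly $2-\frac1m$ and is attained in polynomial time. The previous upper bound grew linearly with the number of distinct weights.
\end{abstract}

\section{Introduction}

In interval scheduling, each request occupies a fixed window of time, and a machine can serve only one request at a time. When the machines are workers who are paid per request, a schedule should be fair as well as efficient. Borst, Shahkarami, and Vaish~\cite{BSV} modeled this by imposing \emph{envy-freeness up to one item} (EF1)~\cite{LMMS,Budish} as a hard constraint. With unit weights, EF1 says that the loads of any two machines differ by at most one.

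Their results separate two settings. Offline, fairness costs a factor of at most $3/2$, and this is tight as the number $m$ of machines grows. Online, where accepted intervals may be revoked and EF1 must hold at all times, their algorithm Greedy-Balanced loses a factor of $2-\frac1m$, and no deterministic algorithm does better. The lower bound uses an adversary that watches one machine and reacts to each interval placed on it. They left the power of randomization open, which leads to the question of this paper:
\begin{quote}
\emph{If the input is fixed in advance, must a fair online algorithm lose more than a fair offline algorithm?}
\end{quote}
We show that the two worst-case ratios have the same limit.

\subsection{Our Contributions and Techniques}

Table~\ref{tab:results} compares our bounds with those of~\cite{BSV}, which are the best previous bounds known to us.

\paragraph{The Online Setting.}
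Our main result is an algorithm, \emph{Coin-Balanced}, with fair competitive ratio at most $\frac32+\frac{14}{\sqrt m}$ (Theorem~\ref{thm:main}). Only efficiency is measured in expectation. Every execution is EF1 at all times and is within a factor $2-\frac1m$ of the optimum. The offline lower bound $\frac{3m-2}{2m-1}$ of~\cite[Theorem~2]{BSV} applies to randomized algorithms too, so the optimal randomized ratio tends to $3/2$. That lower bound uses only $3m-2$ intervals. We show that the limit is still $3/2$ if the definition of competitiveness allows an additive constant (Theorem~\ref{thm:lower}).

We have not optimized the constant $14$. For $m$ below about $1400$, a variant of the algorithm has the better bound $\frac{15}8-\frac3{4m}$ (Theorem~\ref{thm:allm}). This is less than $2-\frac1m$ for every $m\ge3$. For $m=2$ we prove that randomization does not help.

\paragraph{The Offline Setting.}
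For instances with $k$ distinct weights, \cite[Corollary~1]{BSV} bounds the price of fairness by $\frac32k$. We show that with arbitrary weights it is exactly $2-\frac1m$, and that two distinct weights already force this value (Theorems~\ref{thm:offup} and~\ref{thm:offlow}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lccc@{}}
\toprule
& Upper Bound in~\cite{BSV} & New Upper Bound & Lower Bound\\
\midrule
Online, randomized, $m\ge3$ & $2-\frac1m$ & $\min\{\frac32+\frac{14}{\sqrt m},\ \frac{15}8-\frac3{4m}\}$ & $\frac{3m-2}{2m-1}$ \cite{BSV}\\
Online, randomized, $m=2$ & $\frac32$ & & $\frac32$ (new)\\
Offline, $k\ge2$ weights & $\frac32k$ & $2-\frac1m$ & $2-\frac1m$ (new)\\
\bottomrule
\end{tabular}
\caption{Ratios against the optimum without fairness. The online rows are unweighted.}
\label{tab:results}
\end{table}

\paragraph{Technical Overview.}
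We take two ideas from Greedy-Balanced: filter the input through the optimal unfair online algorithm, and free a lagging machine by giving it an interval that ends earlier. Greedy-Balanced makes such a replacement only when the new interval has no other place to go. We make some replacements sooner, at random. When space runs out, we discard the interval that ends last, whether or not its machine is lagging.

\emph{Rounds.}
We divide time into rounds according to the minimum number of intervals that a machine has \emph{completed}. This modifies the time blocks of~\cite{BSV}, which count accepted intervals. All intervals lost in a round extend past its end, so a round loses at most $m-1$ intervals and gains $m$. This gives a short proof of the ratio $2-\frac1m$. To reach $3/2$, we must bring the average loss down to about $m/2$.

\emph{The coin.}
A round is held up by its \emph{blocker}, the last-ending interval on a lagging machine. Suppose that half of the machines are due to get two completions ahead of the blocker's machine. Then each arriving interval that ends before the blocker replaces it with probability $1/2$. The algorithm cannot tell which arrivals will finish before many others have come. However, about half of those that do will be on lagging machines.

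\emph{The invariant.}
A round may still lose more than $m/2$ intervals. We show that any excess is matched by a head start in the next round. The head start may consist of running intervals that are revoked later, so we maintain the comparison separately for every time horizon. The only error is the imbalance of the coins, which is $O(\sqrt m)$ per round in expectation.

\subsection{Related Work}

Online interval scheduling goes back to Lipton and Tomkins~\cite{LT}. With revocation and unit weights, the greedy algorithm of Faigle and Nawijn~\cite{FN} is optimal. With arbitrary weights, no constant ratio is possible, even with randomization~\cite{CI}.

Offline fair allocation of conflicting items is studied in~\cite{LLZ,HH,EGI}, and fairness at every time step in~\cite{CES,ELL}. Recent work on randomized online fair division~\cite{CL,CTW} proves strong limits on achieving EF1 when agents have different valuations. In our setting valuations are identical, and the difficulty comes from conflicts.

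Our offline algorithm uses the two-sided greedy cutting technique developed for connected EF1 and equitable allocations of a path~\cite{OPS,Bilo,MSVV}; Lemma~\ref{lem:cut} is a variant of those results. Leaving out items whose total value nobody envies is the idea behind allocations with bounded charity~\cite{CKMS}.

\section{Preliminaries}

\paragraph{Interval Scheduling Model.}
We use the model of~\cite{BSV}. There are $m\ge2$ identical machines. An instance $\I$ is a finite family of nonempty intervals $I=[s_I,e_I)$ with weights $w(I)\ge0$. A schedule gives disjoint sets $S_1,\dots,S_m\subseteq\I$ to the machines, and the intervals within each $S_i$ must be pairwise disjoint. We write $|\OPT(\I)|$ for the maximum total weight of a schedule, $|\ALG(\I)|$ for the weight of the final schedule of an algorithm, and $x^+$ for $\max\{x,0\}$.

\paragraph{Fairness Notions.}
A schedule is EF1 if, for all $i,j$ with $S_j\ne\emptyset$, some $I\in S_j$ satisfies $w(S_i)\ge w(S_j)-w(I)$. With unit weights, this means that the \emph{loads} $|S_i|$ differ by at most one.

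\paragraph{Online Model.}
All weights are $1$, and each interval is revealed at its start time. The algorithm must then assign it to a machine or reject it. A running interval may be revoked, but it cannot be moved. Rejected and revoked intervals never return. Loads count both completed and running intervals. As in~\cite{BSV}, the changes made at one arrival form a single step.

In the algorithms we treat all endpoints as distinct. At equal times, ends precede starts, and other ties are broken by arrival order. This can be done online and does not change which intervals conflict.

\paragraph{Performance Measures.}
An offline EF1 algorithm has \emph{price of fairness} at most $\alpha$ if $|\OPT(\I)|\le\alpha|\ALG(\I)|$ for all $\I$. A randomized online algorithm is EF1 if its schedule is EF1 at all times for every outcome of its random choices. It has \emph{fair competitive ratio} at most $\alpha$ if $|\OPT(\I)|\le\alpha\,\Ex|\ALG(\I)|$ for every fixed instance $\I$.

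\paragraph{Benchmark.}
The algorithm $\E$ of Faigle and Nawijn maintains a set of \emph{active} intervals. An interval becomes active on arrival and stays active until it ends or is evicted. Whenever $m+1$ intervals are active, $\E$ \emph{evicts} the one that ends last, which may be the new one. Call an interval \emph{permanent} if it is never evicted. With unit weights, the number of permanent intervals is $|\OPT(\I)|$~\cite{FN}. Permanence depends only on the instance.

\begin{observation}\label{obs:perm}
At most $m$ permanent intervals contain any given point. If $X$ is permanent, and $Y$ is active at the same time as $X$ and ends before $X$, then $Y$ is permanent.
\end{observation}

The second statement holds because $X$ stays active until after $Y$ ends, so $Y$ cannot become the last-ending active interval.

\section{Offline EF1 Scheduling}

This section allows arbitrary weights. It is independent of Section~\ref{sec:online}.

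\subsection{Maximum EF1 Scheduling}

\begin{theorem}[Offline EF1 Upper Bound: Arbitrary Weights]\label{thm:offup}
There is a polynomial-time EF1 algorithm with price of fairness at most $2-\frac1m$.
\end{theorem}

We cut the bundles of an optimal schedule into $m$ pieces in total. Call a set of intervals \emph{$x$-good} if it weighs at least $x$, and weighs at most $x$ after the removal of some element. If all bundles are $x$-good for the same $x$, the schedule is EF1.

Given a sequence of positive weights and $j\ge1$, let $\mu(j)$ be the largest $x$ such that the sequence splits into $j$ consecutive, possibly empty, segments of weight at least $x$ each. Put $\mu(0)=\infty$. These values are nonincreasing in $j$ and can be computed by dynamic programming.

\begin{lemma}\label{lem:cut}
Let $x>0$ and $\mu(j)\ge x\ge\mu(j+1)$. In polynomial time one can find $j$ disjoint $x$-good segments that leave weight at most $x$ uncovered, and leave nothing uncovered if $\mu(j)=x$.
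\end{lemma}
\begin{proof}
Let the sequence have length $n$, and write $(p,q]$ for the segment of positions $p+1,\dots,q$. Put $p_0=0$. Let $p_{i+1}$ be the least $p$ such that $(p_i,p]$ weighs more than $x$, or $\infty$ if there is none. Greedy cuts are as early as possible, so $p_i<\infty$ if and only if $\mu(i)>x$. The segments between consecutive finite cuts are $x$-good.

If $\mu(j)>x$, take the first $j$ of these segments. The rest weighs at most $x$, because $p_{j+1}=\infty$.

If $\mu(j)=x$, then $p_j=\infty$, and we also cut from the right. Put $q_j=n$, and let $q_{i-1}$ be the largest $q$ such that $(q,q_i]$ weighs at least $x$. Since $\mu(j)\ge x$, the cuts $q_j,\dots,q_0$ all exist, and the segments between them are $x$-good. Let $i\le j$ be the largest index with $p_i\le q_i$, so that $0\le i<j$. The segment $(p_i,q_{i+1}]$ weighs at least $x$ because $p_i\le q_i$, and at most $x$ because $p_{i+1}>q_{i+1}$. Hence the cuts $p_0,\dots,p_i,q_{i+1},\dots,q_j$ partition the whole sequence into $x$-good segments.
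\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offup}]
Compute an optimal schedule without fairness in polynomial time~\cite{AS}, and delete its intervals of weight zero. If fewer than $m$ intervals remain, give each its own machine.

Otherwise, order each bundle $S_i$ by time and let $\mu_i$ be its function as defined above. Select the $m$ largest of the numbers $\mu_i(j)$ with $1\le i,j\le m$, breaking ties in favor of smaller $j$. Let $x$ be the smallest selected number. It is positive, since $\mu_i(j)>0$ for $j\le|S_i|$. Let $j_i$ be the number of values selected from $\mu_i$. Then $\sum_ij_i=m$ and $\mu_i(j_i)\ge x\ge\mu_i(j_i+1)$ for all $i$, and $\mu_i(j_i)=x$ for at least one $i$.

Apply Lemma~\ref{lem:cut} to every bundle, and give each of the $m$ segments its own machine. The schedule is feasible and EF1. It keeps weight at least $mx$ and discards weight at most $(m-1)x$.
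\end{proof}

\subsection{Lower Bounds}

\begin{theorem}[Offline EF1 Lower Bound: Two Weights]\label{thm:offlow}
No EF1 algorithm has price of fairness below $2-\frac1m$, even on instances with two distinct weights.
\end{theorem}
\begin{proof}
We use a weighted form of the instance in~\cite[Theorem~2]{BSV}. Take $m-1$ copies of $[0,1)$ of weight $1$, and $mN$ disjoint subintervals of $[0,1)$ of weight $1/N$. The optimum is $2m-1$. A schedule without a copy of $[0,1)$ weighs at most $m$. If an EF1 schedule uses a copy, then that machine has weight exactly $1$, so every machine has weight at most $1+1/N$. Thus every EF1 schedule weighs at most $m(1+1/N)$. Let $N\to\infty$.
\end{proof}

\section{Online EF1 Scheduling}\label{sec:online}

\subsection{Online EF1 Algorithm}

\emph{Round $k$} is the period in which the minimum number of intervals completed by a machine is $k$. During round $k$, a machine is \emph{behind}, \emph{middle}, or \emph{ahead} if it has completed $k$, $k+1$, or $k+2$ intervals, respectively. Our algorithms assign nothing to machines that are ahead, so no other case occurs.

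In the current schedule, we call the $(k+1)$-st interval of a machine a \emph{lower} interval and its $(k+2)$-nd interval an \emph{upper} interval. Both terms cover completed as well as running intervals. The upper intervals at the end of a round are exactly the lower intervals at the start of the next one.

\paragraph{Coin-Balanced Algorithm.}
The algorithm simulates $\E$. When an interval $I$ arrives, it performs the following steps in order, stopping as soon as $I$ is assigned or rejected.
\begin{enumerate}
\item \textbf{Filter.} If $\E$ evicts $I$, reject $I$. If $\E$ evicts an interval that is running on one of our machines, revoke that interval, and if the machine is behind, assign $I$ to it.
\item \textbf{Lower placement.} If some behind machine is idle, assign $I$ to it.
\item \textbf{Coin toss.} Let the \emph{blocker} $J$ be the last-ending interval running on a behind machine. If $e_I<e_J$ and the toss condition holds, toss a fair coin for $I$. On heads, replace $J$ by $I$.
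\item \textbf{Upper placement.} If some middle machine is idle, assign $I$ to it.
\item \textbf{Overflow.} Let $X$ be the interval that ends last among $I$ and all running intervals. If $X=I$, reject $I$. Otherwise, replace $X$ by $I$.
\end{enumerate}
The \emph{toss condition} is that \emph{at least $m/2$ upper intervals end before $J$}.

\begin{theorem}[Randomized EF1 Upper Bound]\label{thm:main}
Coin-Balanced is EF1, and for every instance $\I$,
\[
|\OPT(\I)|\le\Bigl(\frac32+\frac{14}{\sqrt m}\Bigr)\,\Ex|\ALG(\I)|.
\]
Moreover, $|\OPT(\I)|\le(2-\frac1m)|\ALG(\I)|$ for every outcome of the coins.
\end{theorem}

We first prove facts that hold for any toss condition. We then establish the invariant, and finally bound its error terms.

\paragraph{The Structure of a Round.}
A round is \emph{saturated} from the first moment at which all behind machines are busy. Steps~3--5 are reached only in a saturated round.

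\begin{lemma}\label{lem:basic}
The following hold for any toss condition and any outcome of the coins.
\begin{enumerate}[label=(\alph*)]
\item Running intervals are active, and completed intervals are permanent.
\item A lower interval is removed only by replacing it with one that ends earlier. A round ends if and only if it becomes saturated, and it ends no later than any of its blockers.
\item An interval rejected or revoked in a saturated round ends after that round ends.
\item The schedule is EF1 at all times.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from step~1. The first statement of~(b) follows by inspecting steps~1, 3, and~5. It implies that a busy behind machine stays busy until it completes an interval, which happens no later than the end of its current one. This gives the rest of~(b), since the last behind machine is busy just before a round ends.

For~(c), after the rejection or revocation, every behind machine runs an interval that ends before the discarded one. Now apply~(b). For~(d), there are no upper intervals before saturation, so the loads in round $k$ are then $k$ or $k+1$. From saturation onward they are $k+1$ or $k+2$.
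\end{proof}

A permanent interval is \emph{lost} when it is rejected or revoked. This happens only in steps~3 and~5. Let $\ell_k$ be the number of intervals lost in round $k$, and let $K$ be the index of the last round. The last round never ends, so it is never saturated and loses nothing. Hence
\begin{equation}\label{eq:count}
|\OPT(\I)|=|\ALG(\I)|+\sum_{k<K}\ell_k,\qquad |\ALG(\I)|\ge mK.
\end{equation}
No coin is tossed in a round before it is saturated. For a fixed instance, therefore, \emph{whether round $k$ ends is determined by the history at its start}.

\begin{lemma}\label{lem:overflow}
The following hold for any toss condition and any outcome of the coins.
\begin{enumerate}[label=(\alph*)]
\item $\ell_k\le m-1$ for every $k$.
\item Suppose step~5 loses an interval at time $t$, when $d$ machines are ahead. Then at most $d$ of the intervals lost so far, including this one, end after $t$.
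\item If $d$ machines are ahead at the end of a round, step~5 loses at most $d$ intervals in that round.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:basic}(c), the intervals lost in the round share a point with the interval whose completion ends the round. All of these intervals are permanent.

(b) After the step, the $m-d$ machines that are not ahead run intervals that end before the lost one. These intervals are permanent by Observation~\ref{obs:perm}. They contain $t$, and so does every interval lost so far that ends after $t$.

(c) Apply~(b) to the last such loss in the round, and use Lemma~\ref{lem:basic}(c).
\end{proof}

\paragraph{The Invariant.}
For a time $\tau\le\infty$, define
\begin{align*}
\lambda_k(\tau)&=\text{the number of intervals lost before round $k$ that end by $\tau$},\\
h_k(\tau)&=\text{the number of lower intervals at the start of round $k$ that end by $\tau$}.
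\end{align*}
Thus $h_k\le m$ measures the head start of round $k$.

Fix a round $k<K$. For a permanent interval $I$, put $\xi_I=1$ if a coin is tossed for $I$ in round $k$ and shows tails, $\xi_I=-1$ if it shows heads, and $\xi_I=0$ if there is no such toss. We measure the imbalance of the coins by
\[
V_k=\max_t\sum_{I:\,e_I\le t}\xi_I,\qquad Q_k=\max_t\sum_{I:\,s_I>t}(-\xi_I).
\]
The sums run over permanent intervals, and $t$ ranges over all times before the end of round $k$. Both quantities are nonnegative.

\begin{lemma}[Head Start Lemma]\label{lem:invariant}
Let $k<K$, and suppose that $\lambda_k(\tau)\le W+(h_k(\tau)-m/2)^+$ for all $\tau$. Then, for all $\tau$,
\[
\lambda_{k+1}(\tau)\le W+\frac m2+1+V_k+Q_k+\Bigl(h_{k+1}(\tau)-\frac m2\Bigr)^+.
\]
\end{lemma}
\begin{proof}
Fix $\tau$. Call a loss in round $k$ \emph{relevant} if the lost interval ends by $\tau$. If there is no relevant loss, then $\lambda_{k+1}(\tau)=\lambda_k(\tau)\le W+m/2$, and we are done.

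Otherwise we choose one relevant loss as the \emph{anchor}. It is the last relevant loss in step~5 if there is one, and the first relevant loss if there is not. Let $t$ be its time and $X$ its lost interval, so $e_X\le\tau$. Immediately after the anchor, let $L$ be the number of intervals lost so far, in any round, that end by $\tau$. At the same moment, let $u$ be the number of upper intervals that end before $X$.

\begin{claim}\label{cl:anchor}
$L\le W+u+1+V_k$.
\end{claim}
\begin{proof}
Suppose the anchor occurs in step~3. Then it is the first relevant loss, so $L=\lambda_k(\tau)+1\le W+m/2+1$. Since $X$ was the blocker, the toss condition gives $u\ge m/2$.

Now suppose it occurs in step~5, when $b$ machines are middle and $d$ are ahead. Each of these machines has an upper interval that ends before $X$, so $u=b+d$. By Lemma~\ref{lem:basic}(c), the lost intervals that end by $t$ were lost in earlier rounds. Lemma~\ref{lem:overflow}(b) therefore gives
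\begin{equation}\label{eq:L}
L\le\lambda_k(t)+d\le W+d+(h_k(t)-m/2)^+.
\end{equation}
Let $H$ and $T$ count the permanent intervals ending by $t$ that received heads and tails in this round, respectively. Then $T-H\le V_k$. We show that
\begin{equation}\label{eq:bd}
b+d\ge h_k(t)+H,\qquad d\le m/2+1+T.
\end{equation}
Both proofs use that every blocker of the round ends after $t$.

Every machine counted by $h_k(t)$ has completed its lower interval by time $t$, by Lemma~\ref{lem:basic}(b). Each interval counted by $H$ became a lower interval and, by Lemma~\ref{lem:basic}(c), was completed. It replaced a blocker, so by Lemma~\ref{lem:basic}(b) its machine is not counted by $h_k(t)$. This gives $h_k(t)+H$ distinct machines that are not behind at time $t$, which is the first inequality.

For the second, consider the $d$ upper intervals completed by time $t$. Each passed through step~3 and ends before every blocker. At most $T$ of them had a coin tossed. Among the others, if there are any, consider the last to arrive. The toss condition failed at its arrival, although all the earlier ones counted towards that condition. Hence fewer than $m/2+1$ had no toss.

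By~\eqref{eq:bd}, $h_k(t)-m/2\le b+1+V_k$. Substituting in~\eqref{eq:L} proves the claim.
\end{proof}

\begin{claim}\label{cl:after}
$\lambda_{k+1}(\tau)-h_{k+1}(\tau)\le L-u+Q_k$.
\end{claim}
\begin{proof}
Consider the part of round $k$ after the anchor, and let $H'$ and $T'$ be the numbers of heads and tails in it. Throughout this part, $X$ is active in $\E$ and all lower intervals end before $X$. By Observation~\ref{obs:perm}, every active interval that ends before $X$ is permanent. This includes each interval for which a coin is tossed, so $H'-T'\le Q_k$.

By the choice of the anchor, all later relevant losses occur in step~3. Hence $\lambda_{k+1}(\tau)\le L+H'$.

It also follows that steps~1 and~5 discard no interval that ends before $X$ in this part of the round. So an interval that receives tails is not rejected, and it does not replace a lower interval. It therefore becomes an upper interval that ends before $X$. No such upper interval is removed, since step~3 removes only lower intervals. Hence $h_{k+1}(\tau)\ge u+T'$, and the claim follows.
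\end{proof}

Claims~\ref{cl:anchor} and~\ref{cl:after} give $\lambda_{k+1}(\tau)\le W+1+V_k+Q_k+h_{k+1}(\tau)$, which implies the lemma.
\end{proof}

\paragraph{The Imbalance of the Coins.}
Earlier coins affect which later intervals get a toss, so the variables $\xi_I$ need not be independent. In order of arrival, however, they are martingale differences. The sums in $V_k$ follow the order of end times, and we handle them by the standard dyadic chaining argument.

\begin{lemma}\label{lem:coins}
Conditional on any history at the start of a round $k$ that ends, $\Ex Q_k\le\sqrt{3m}$ and $\Ex V_k\le11\sqrt m$.
\end{lemma}
\begin{proof}
Let $P$ be the set of permanent intervals that arrive after the round starts. The conditioning fixes $P$. Each $\xi_I$ has mean zero given the execution before $I$ arrives.

By Lemma~\ref{lem:basic}(c), the members of $P$ that end by the end of the round are completed during it. There are fewer than $2m$ of them, since each machine completes at most two intervals in the round and the last behind machine completes only one. The other members of $P$ that arrive in the round all contain its end. Hence $\sum_I\xi_I^2\le3m$.

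List $P$ in order of arrival, and put $R_0=0$ and $R_i=(R_{i-1}-\xi_i)^+$. Then $R_i$ is the largest suffix sum of $-\xi_1,\dots,-\xi_i$, allowing the empty suffix, so the final value is $Q_k$. Since $\Ex R_i^2\le\Ex R_{i-1}^2+\Ex\xi_i^2$, we obtain $\Ex Q_k^2\le3m$.

Now list $P$ in order of end time. Let $N$ be the power of two with $2m\le N<4m$. Keep the first $N$ variables $\xi_I$, padding with zeros if necessary. Then $V_k$ is at most the largest sum of a prefix of length less than $N$. For $1\le r\le\log_2N$, split the list into $2^r$ consecutive blocks of length $N2^{-r}$. Each such prefix is a disjoint union of at most one block from each level $r$, and it never uses the last block of a level.

Let $S$ be the sum over a fixed block of length $n$. Conditioning in order of arrival gives $\Ex e^{\eta S}\le(\cosh\eta)^n\le e^{\eta^2n/2}$ for $\eta>0$. Let $M_r$ be the maximum of $0$ and the sums of the first $2^r-1$ blocks of level $r$. By Jensen's inequality,
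\[
\Ex M_r\le\min_{\eta>0}\Bigl(\frac{r\ln2}{\eta}+\frac{\eta N2^{-r}}2\Bigr)=\sqrt{2N2^{-r}\,r\ln2}.
\]
With $z=2^{-1/2}$, the Cauchy--Schwarz inequality gives
\[
\sum_{r\ge1}\sqrt r\,z^r\le\Bigl(\sum_{r\ge1}rz^r\Bigr)^{1/2}\Bigl(\sum_{r\ge1}z^r\Bigr)^{1/2}=\frac{z}{(1-z)^{3/2}}<4.5.
\]
Therefore $\Ex V_k\le\sum_r\Ex M_r\le4.5\sqrt{8m\ln2}<11\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
EF1 is Lemma~\ref{lem:basic}(d). The bound $2-\frac1m$ follows from~\eqref{eq:count} and Lemma~\ref{lem:overflow}(a).

Put $\varepsilon_k=1+V_k+Q_k$ and $h=h_K(\infty)$. The hypothesis of Lemma~\ref{lem:invariant} holds for $k=0$ with $W=0$. By induction,
\[
\sum_{k<K}\ell_k=\lambda_K(\infty)\le\frac{mK}2+\Bigl(h-\frac m2\Bigr)^++\sum_{k<K}\varepsilon_k.
\]
Since $h\le m$, we have $(h-m/2)^+\le h/2$. By Lemma~\ref{lem:basic}(b), $|\ALG(\I)|\ge mK+h$. With~\eqref{eq:count}, this yields
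\[
|\OPT(\I)|\le\frac32|\ALG(\I)|+\sum_{k<K}\varepsilon_k.
\]
Whether round $k$ ends is determined at its start, and $1+\sqrt{3m}+11\sqrt m\le14\sqrt m$. Lemma~\ref{lem:coins} therefore gives
\[
\Ex\sum_{k<K}\varepsilon_k\le14\sqrt m\sum_{k\ge0}\Pr[k<K]=14\sqrt m\,\Ex K\le\frac{14}{\sqrt m}\,\Ex|\ALG(\I)|.\qedhere
\]
\end{proof}

\subsection{A Guarantee for Every Number of Machines}

For small $m$ we change the toss condition. Let $a_k$ be the number of behind machines at the start of round $k$, and put $\gamma=(m-2)/8$. The algorithm \emph{Early-Coin} follows steps~1--5, with the toss condition $a_k-1<\gamma$ in round $k$.

\begin{theorem}[Randomized EF1 Upper Bound: All $m$]\label{thm:allm}
For every $m\ge2$, Early-Coin is EF1 and has fair competitive ratio at most $\frac{15}8-\frac3{4m}$.
\end{theorem}

A round without tosses can lose many intervals only if it leaves few machines behind. In that case the next round uses tosses, and the following lemma applies.

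\begin{lemma}\label{lem:early}
Condition on any history at the start of a round $k$ that ends and has $a_k-1<\gamma$. Then $\Ex\ell_k\le m-1-2\gamma+\frac34(a_k-1)$.
\end{lemma}
\begin{proof}
Write $a=a_k$. The claimed bound equals $(3m+3a-5)/4$. Let $P$ be the set of permanent intervals that are running at the start of the round or arrive later. At least $a$ of them are completed in the round. If $|P|<2a-1$, then $\ell_k\le a-2$, which suffices.

Otherwise, let $F$ consist of the $2a-1$ members of $P$ that end first, and let $\tau$ be their largest end time. Let $Z$ consist of the other members of $P$ that start before $\tau$. By Observation~\ref{obs:perm}, $|Z|\le m-1$. Give every interval a fresh coin in advance, to be used if step~3 tosses for it in this round. Let $G$ be the event that at least $a$ coins of $F$ show heads. Then $\Pr[G]=1/2$.

On $G$, the round ends by time $\tau$. Indeed, suppose it does not. Then the members of $F$ end before every blocker, and none is lost, by Lemma~\ref{lem:basic}. Each member with heads runs on a behind machine, either from the start of the round or through one of steps~1--3. So all $a$ behind machines complete an interval by time $\tau$, a contradiction.

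Assume $G$, and let $d$ machines be ahead at the end of the round. Their $d$ upper intervals belong to $F$. For each machine that is behind at the start, call the first permanent interval it runs in this round its \emph{opener}. The $a$ openers are lower intervals and belong to $F\cup Z$. Let $o_F$ count the openers in $F$. Let $o_H$ and $o_T$ count those in $Z$ with heads and tails, respectively, and let $H_Z$ count all heads in $Z$.

A loss in step~3 is caused by an arrival with heads that replaces a permanent blocker. Such an arrival is permanent, belongs to $F\cup Z$, and is neither an opener nor an upper interval. Step~5 loses at most $d$ intervals, by Lemma~\ref{lem:overflow}(c). Hence
\[
\ell_k\le(2a-1-d-o_F)+(H_Z-o_H)+d=a-1+H_Z+o_T.
\]
An opener with tails remains an opener if only its own coin is changed to heads: either the coin was not used, or the interval replaced the blocker in step~5 and now does so in step~3. The coins of $Z$ are independent of $G$, so $\Ex[o_T\mid G]\le\Ex[o_H\mid G]$, and thus $\Ex[o_T\mid G]\le a/2$. Also $\Ex[H_Z\mid G]\le(m-1)/2$. Using $\ell_k\le m-1$ outside $G$, we conclude that
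\[
\Ex\ell_k\le\frac12\Bigl(a-1+\frac{m-1}2+\frac a2\Bigr)+\frac{m-1}2=\frac{3m+3a-5}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allm}]
EF1 is Lemma~\ref{lem:basic}(d). Put $y_k=a_k-1$ and $\phi_k=(\gamma-y_k)^+$. We claim that, conditional on the history at the start of a round $k$ that ends,
\[
\Ex[\ell_k+\phi_k-\phi_{k+1}]\le m-1-\gamma.
\]
If $y_k<\gamma$, this follows from Lemma~\ref{lem:early}. Otherwise $\phi_k=0$ and no coin is tossed. Lemma~\ref{lem:overflow}(c) then gives $\ell_k\le m-a_{k+1}=m-1-y_{k+1}$, and the claim follows from $y_{k+1}+\phi_{k+1}\ge\gamma$.

Put $\rho=(m-1-\gamma)/m=\frac78-\frac3{4m}\ge\frac12$. Summing over the rounds bounds the expected total loss by $\Ex[\rho mK+\phi_K]$. Since $\gamma\le(m-1)/2$, we have $\phi_K\le(m-a_K)/2\le\rho(m-a_K)$. Finally, $|\ALG(\I)|\ge mK+m-a_K$. So the expected loss is at most $\rho\,\Ex|\ALG(\I)|$, and~\eqref{eq:count} completes the proof.
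\end{proof}

\subsection{Lower Bounds}

With unit weights, an offline algorithm that is EF1 only at the end needs to lose only $O(m)$ intervals~\cite{BSV}. We show that maintaining EF1 throughout forces a loss proportional to the length of the input, even for an algorithm that knows the input. The instances repeat a block modeled on~\cite[Theorem~2]{BSV}.

\begin{theorem}[Randomized EF1 Lower Bound]\label{thm:lower}
Suppose a randomized online EF1 algorithm satisfies $|\OPT(\I)|\le\alpha\,\Ex|\ALG(\I)|+\beta$ for all $\I$, where $\beta$ may depend on $m$. Then $\alpha\ge\frac32-\frac1{2m}$. If $m=2$, then $\alpha\ge\frac32$.
\end{theorem}
\begin{proof}
Take $B$ blocks separated by gaps in time. Each block consists of $2m$ disjoint short intervals and $m-1$ long intervals that contain them all. The optimum is $(3m-1)B$.

Fix any execution, and let $k$ be the minimum load before a block. If a long interval of the block is kept, its machine gains nothing else in the block and ends with load at most $k+2$. If none is kept, the total load after the block is at most $km+(m-1)+2m<(k+3)m$. In both cases the minimum load grows by at most $2$. By EF1, $|\ALG(\I)|\le2mB+m-1$. Letting $B\to\infty$ gives the first bound.

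For $m=2$, let each block be a translate of $\{[0,3),[1,2),[2,3)\}$. The optimum is $3B$. Let $n$ be the total load before a block. If $n$ is odd, the loads are $k$ and $k+1$ for some $k$, and the three intervals cannot all be kept. Indeed, placing the long one on the heavier machine violates EF1 at once, and placing it on the lighter machine leads to loads $k+1$ and $k+3$. So a block adds at most $2$ intervals if $n$ is odd, and at most $3$ if $n$ is even. Thus $\lfloor n/2\rfloor$ grows by at most $1$ per block, and $|\ALG(\I)|\le2B+1$. Again let $B\to\infty$.
\end{proof}

\section{Discussion}

As $m$ grows, the optimal randomized fair competitive ratio tends to $3/2$, the unweighted offline price of fairness. Randomization thus closes the gap between $3/2$ and $2$ found in~\cite{BSV}, without weakening fairness in any execution. The input must be fixed in advance: an adversary who sees the assignments can run the lower-bound strategy of~\cite{BSV} against every outcome of the coins.

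We have not determined the exact ratio for any fixed $m\ge3$. In particular, we do not know whether it is at most $3/2$ for every $m$. The term of order $1/\sqrt m$ in Theorem~\ref{thm:main} comes from the fluctuations of the coins, and letting their bias depend on the schedule might reduce it. For weighted intervals of unit length, the offline price of fairness also remains open. Its supremum over $m$ lies between $3/2$~\cite[Theorem~3]{BSV} and the value $2$ given by Theorem~\ref{thm:offup}.

\end{document}
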